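\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The Calder\'on problem for nonlocal operators with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $(\cL^a+V)u=0$, where $\cL$ is a self-adjoint second order elliptic operator on $\R^n$, $n\ge2$, with bounded measurable coefficients. We show that partial exterior measurements determine the order $a$ and the boundary Cauchy data of $\cL-z$ for every $z\in\C$. For $V=0$ the two kinds of data are equivalent. We then determine $\cL$ and $V$, up to the natural gauge, for piecewise Lipschitz anisotropic coefficients with unknown interfaces in every dimension, and for bounded measurable coefficients without first order terms in the plane. In every dimension, the measurements also characterize the Euclidean Laplacian among bounded measurable conductivities.
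\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

Calder\'on's problem \cite{Ca} is to find the conductivity of a body from the boundary values of the electric potentials and currents in it. A fractional version was introduced in \cite{GSU}, where a potential added to $(-\Delta)^a$ is recovered from measurements in the exterior of the body. Ghosh and Uhlmann \cite{GU} took the unknown to be the elliptic operator $\cL$ under the fractional power. Their main theorem says that the exterior data of $\cL^a$ determine the boundary Cauchy data of $\cL$.

Here we show that the exterior data contain the Cauchy data of $\cL-z$ at all frequencies $z$. We use this to determine coefficients which may be both anisotropic and discontinuous.

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz open set whose exterior $\Omega_e=\R^n\setminus\overline\Omega$ is connected. (These conditions are implicit in \cite{GU}, which uses conormal derivatives on $\partial\Omega$ and unique continuation through $\Omega_e$.) We consider
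\begin{equation}\label{L}
\cL=\rho^{-1}\big\{-\nabla\cdot A\nabla-\ii(\nabla\cdot b+b\cdot\nabla)+c\big\}\quad\text{in }L^2(\R^n,\rho\,dx).
\end{equation}
The choice $\rho=1$ gives the operators of \cite{GU}. The choice $\rho=\sqrt{\det g}$, $A=\rho g^{-1}$, $b=0$, $c=0$ gives $-\Delta_g$. We always assume the following.
\begin{itemize}
\item[(H1)] The coefficients $\rho,A,b,c$ are real, bounded and measurable. The matrix $A$ is symmetric, $\rho$ and $A$ are uniformly positive, and $\cL\geq0$.
\item[(H2)] The coefficients are smooth in $\Omega_e$ and equal $1,I,0,0$ outside a compact set.
\end{itemize}

\medskip\noindent{\bf Nonlocal equation.} Let $0<a<1$ and $V\in L^\infty(\Omega;\C)$, extended by zero. For $f\in C_c^\infty(\Omega_e)$, let $u^f\in H^a(\R^n)$ solve
\begin{equation}\label{D}
(\cL^a+V)u^f=0\ \text{ in }\Omega,\qquad u^f=f\ \text{ in }\Omega_e .
\end{equation}
For this we assume:
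\begin{itemize}
\item[(H3)] Problem \eqref{D} with $f=0$ has only the zero solution.
\end{itemize}
This holds, for example, if $\cL$ is injective and $V\geq0$.

\medskip\noindent{\bf Nonlocal and local Cauchy data.} Given nonempty open sets $W,\widetilde W\subset\Omega_e$ and $z\in\C$, put
\begin{align*}
\cC_{(W,\widetilde W)}&=\{(f,\ \cL^au^f|_{\widetilde W}):\ f\in C_c^\infty(W)\},\\
\cC_{\partial\Omega}(z)&=\{(v|_{\partial\Omega},\ \partial_\nu v):\ v\in H^1(\Omega),\ (\cL-z)v=0\text{ in }\Omega\}.
\end{align*}
Here $\partial_\nu$ is the weak conormal derivative, see Section \ref{sec2}.

\medskip
Throughout, $(a_l,\cL_l,V_l)$, $l=1,2$, are two triples satisfying (H1)--(H3), and the coefficients of $\cL_1$ and $\cL_2$ agree in $\Omega_e$. Our first result needs no regularity in $\Omega$.

\begin{Theorem}\label{thm1}
If $\cC^{(1)}_{(W,\widetilde W)}=\cC^{(2)}_{(W,\widetilde W)}$, then
\begin{equation}\label{allz}
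a_1=a_2\qquad\text{and}\qquad \cC^{(1)}_{\partial\Omega}(z)=\cC^{(2)}_{\partial\Omega}(z)\quad\text{for every }z\in\C .
\end{equation}
If $V_1=V_2=0$, then conversely \eqref{allz} implies $\cC^{(1)}_{(W,\widetilde W)}=\cC^{(2)}_{(W,\widetilde W)}$.
\end{Theorem}

The theorem of \cite{GU} is the conclusion at $z=0$, for a known order, $\rho=1$ and $V=0$. The converse shows that for $V=0$ the reduction in Theorem \ref{thm1} loses no information.

We turn to uniqueness. A \emph{gauge transformation} is a unitary map $\cU:L^2(\rho_1dx)\to L^2(\rho_2dx)$ of the form
\begin{equation}\label{U}
\cU u=(\kappa u)\circ\F^{-1},
\end{equation}
where $\F:\R^n\to\R^n$ is a bi-Lipschitz bijection, $\kappa^{\pm1}\in L^\infty(\R^n;\C)$, and $\F=\mathrm{Id}$, $\kappa=1$ in $\Omega_e$.

We call $\cL$ \emph{piecewise Lipschitz} if there is a closed set $S$ of zero $(n-1)$-dimensional Hausdorff measure with the following property. Every $x_0\notin S$ has a neighborhood $U$ and a function $\sigma\in C^1(U)$, with $\sigma(x_0)=0$ and $\nabla\sigma\neq0$, such that $\rho,A,b$ agree a.e.\ with Lipschitz functions on each of the sets $U^\pm=\{\pm\sigma>0\}$. This class contains all Lipschitz coefficients. It allows jumps across $C^1$ interfaces, polyhedral partitions, and arbitrary bounded behavior near $S$. Nothing further is required of $c$ or $V$.

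\begin{Theorem}\label{thm2}
Assume one of the following.
\begin{itemize}
\item[(i)] $\cL_1$ and $\cL_2$ are piecewise Lipschitz. Their interfaces need not be related.
\item[(ii)] $n=2$ and $b_1=b_2=0$.
\item[(iii)] $\cL_2=-\Delta$ with $\rho_2=1$, and $b_1=0$, $c_1=0$.
\end{itemize}
Then $\cC^{(1)}_{(W,\widetilde W)}=\cC^{(2)}_{(W,\widetilde W)}$ if and only if there is a gauge transformation \eqref{U} such that
\[
a_1=a_2,\qquad \cL_2=\cU\cL_1\cU^{-1},\qquad V_1=V_2\circ\F .
\]
\end{Theorem}

In cases (ii) and (iii) the unknown coefficients are only bounded and measurable.

\subsection{Corollaries of Theorem \ref{thm2}}
In both corollaries we assume that the exterior data agree and that one of (i)--(iii) holds. We write
\[
\F_*A=\frac{D\F\,A\,D\F^{\top}}{|\det D\F|}\circ\F^{-1},\qquad \F_*\rho=\frac{\rho}{|\det D\F|}\circ\F^{-1}.
\]

\subsection*{Anisotropic conductivities and Riemannian metrics}
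\begin{Corollary}\label{cor1}
The metrics $g_l=\rho_lA_l^{-1}$ satisfy $g_1=\F^*g_2$. If $b_l=0$ and $c_l=0$ for $l=1,2$, then $\kappa=1$, $A_2=\F_*A_1$ and $\rho_2=\F_*\rho_1$.
\end{Corollary}
So for $\rho=1$ the conductivity is determined up to a \emph{volume preserving} map. The data at $z=0$ cannot detect this constraint.

\subsection*{Isotropic case and lower order terms}
\begin{Corollary}\label{cor2}
If $\rho_l=1$ and $A_l=\gamma_lI$, then $\gamma_1=\gamma_2=:\gamma$, $V_1=V_2$, and
\[
\operatorname{curl}(b_1/\gamma)=\operatorname{curl}(b_2/\gamma),\qquad c_1-|b_1|^2/\gamma=c_2-|b_2|^2/\gamma .
\]
\end{Corollary}

We now compare these results with earlier work. The reduction at $z=0$ was proved again in \cite{CGRU} by the Caffarelli--Silvestre extension. Smooth closed manifolds were recovered from fractional data in \cite{FGKU}. The closest result is \cite{FGKRSU}, which determines a $C^\infty$ metric on $\R^n$ from the exterior data of $(-\Delta_g)^a$, with $a$ known and no lower order terms. It is a special case of Theorem \ref{thm2}(i). Its proof uses Vishik--Eskin estimates at $\partial\Omega$, and we use no boundary regularity of $u^f$.

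A smooth metric and a smooth additive potential on a closed manifold are recovered in \cite{FKU}. That paper announces a Euclidean counterpart, which we have not seen and which may overlap with the smooth case of Theorem \ref{thm2}. For a known smooth $\cL$, potentials are recovered in \cite{GLX} and fractional orders in \cite{LL}. The $L^\infty$ results of \cite{UZ} concern the fractional conductivity operator, which is a different operator from $\cL^a$.

For the local problem at $z=0$ and $n\ge3$, uniqueness for smooth metrics has been announced in \cite{O1}, and nonuniqueness for bounded measurable scalar conductivities in $\R^3$ in \cite{O2}. We use neither result. Inverse spectral problems for nonsmooth spaces have been solved under curvature bounds \cite{AKKLT,HL} and for piecewise smooth polyhedra \cite{KK}.

Case (i) uses the boundary control method \cite{BK}, in a form close to the algebras of distance functions in \cite{BD}. Geodesics of a Lipschitz metric can branch, so the usual reconstruction from distance functions is not available. We replace it by a rigidity statement for equidistant partitions, Lemma \ref{part}, which is in the spirit of Newman's theorem on small orbits \cite{Ne}. Case (ii) rests on the theorem of Astala, Lassas and P\"aiv\"arinta \cite{ALP}.

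We do not settle uniqueness for two arbitrary bounded measurable operators when $n\geq3$. The unique continuation used in case (i) already fails for H\"older continuous $A$, see \cite{Fi}.

Section \ref{sec2} sets up the direct problem. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} and its corollaries in Section \ref{sec4}. Section \ref{sec5} proves the unique continuation result for waves that case (i) needs.

\section{Functional framework}\label{sec2}

\subsection{Spectral theory and the resolvent}
Let $(u,v)=\int u\bar v\rho\,dx$. The operator $\cL$ is defined by the closed form
\[
Q(u,v)=\int A\nabla u\cdot\nabla\bar v+\ii\,b\cdot(u\nabla\bar v-\bar v\nabla u)+cu\bar v\ dx,\qquad u,v\in H^1(\R^n).
\]
A subscript $\Omega$ restricts an integral to $\Omega$. If $(\cL-z)v=0$ in $\Omega$, its conormal derivative is given by $\langle\partial_\nu v,\phi\rangle=Q_\Omega(v,\phi)-z(v,\phi)_\Omega$ for $\phi\in H^1(\Omega)$.

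We write $R(s)=(\cL+s)^{-1}$ for $s>0$, and $P$ for the differential operator \eqref{L} in $\Omega_e$. Since $P$ is elliptic with smooth coefficients, $P-z$ has the unique continuation property.

Call a real Lipschitz function $\psi$ \emph{admissible} if $A\nabla\psi\cdot\nabla\psi\le\rho$ a.e., and set
\[
d(x,y)=\sup\{\psi(y)-\psi(x):\ \psi\text{ admissible}\}.
\]
This distance is comparable to the Euclidean one. Admissibility is preserved by maxima, minima and locally uniform limits, so $d(\cdot,E)$ is admissible for each nonempty set $E$.

For bounded admissible $\psi$, direct computation gives
\[
\operatorname{Re}Q(e^{-\tau\psi}w,e^{\tau\psi}w)\geq Q(w,w)-\tau^2\|w\|^2 .
\]
Hence $\|e^{\tau\psi}R(s)e^{-\tau\psi}\|\le(s-\tau^2)^{-1}$ when $\tau^2<s$. Taking $\psi=\min(d(\cdot,E),t)$ gives the Davies--Gaffney estimate: if $\varphi=0$ outside $E$ and $u=0$ on $\{d(\cdot,E)<t\}$, then
\begin{equation}\label{DG}
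|(R(s)u,\varphi)|\le\frac{e^{-\tau t}}{s-\tau^2}\,\|u\|\,\|\varphi\|,\qquad 0\le\tau<\sqrt s .
\end{equation}

Let $\mathcal H$ be the smallest closed subspace which contains $L^2(\Omega_e)$ and is invariant under all bounded Borel functions of $\cL$. A finite measure on $[0,\infty)$ is determined by its Stieltjes transform. Therefore $v\perp\mathcal H$ if and only if $R(s)v=0$ in $\Omega_e$ for all $s>0$. For rough coefficients $\mathcal H$ can be a proper subspace of $L^2$.

\subsection{The fractional operator}
We define $\cL^a$ by the spectral theorem. Since $\operatorname{Dom}\cL^{1/2}=H^1(\R^n)$, interpolation gives $\operatorname{Dom}\cL^{a/2}=H^a(\R^n)$. By (H2), functions in $C_c^\infty(\Omega_e)$ belong to the domain of every power of $\cL$.

The next lemma is the resolvent form of the moment argument of \cite{GU,FGKU}. For smooth coefficients this form is due to Lin and Liu \cite{LL}.

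\begin{Lemma}\label{mom}
Let $u\in L^2$ vanish in an open set $\omega\subset\Omega_e$. Let $\varphi\in C_c^\infty(\omega)$ and $r(s)=(R(s)u,\varphi)$. Then $|r(s)|\le Cs^{-1}e^{-\delta\sqrt s}$ for some $\delta>0$, and for every real polynomial $q$,
\begin{equation}\label{momf}
(u,\cL^aq(P)\varphi)=-\frac{\sin\pi a}{\pi}\int_0^\infty s^aq(-s)\,r(s)\,ds .
\end{equation}
Moreover, a function $k$ with $e^{\delta\sqrt s}k\in L^1(0,\infty)$ for some $\delta>0$ is zero if $\int_0^\infty s^mk\,ds=0$ for all integers $m\ge0$.
\end{Lemma}

\begin{proof}
The bound is \eqref{DG} with $\tau=\sqrt s/2$. For $\phi\in C_c^\infty(\omega)$ we have $(u,\phi)=0$, and so $(R(s)u,P\phi)=-s(R(s)u,\phi)$. We obtain \eqref{momf} by pairing $u$ with
\[
\cL^a\phi=\frac{\sin\pi a}{\pi}\int_0^\infty s^{a-1}\big(\phi-sR(s)\phi\big)\,ds,\qquad \phi=q(P)\varphi .
\]
Finally, $\int_0^\infty k(s)\cos(\zeta\sqrt s)\,ds$ is holomorphic for $|\operatorname{Im}\zeta|<\delta$ and has zero Taylor series at $0$. Thus it vanishes, and $k=0$ by injectivity of the cosine transform.
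\end{proof}

\subsection{The Dirichlet problem and a density result}
Let $\widetilde H^a(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^a(\R^n)$. Since $\Omega$ is Lipschitz, it consists of the functions in $H^a(\R^n)$ which vanish in $\Omega_e$ \cite[Theorem 3.29]{Mc}. The same holds for $a=1$. Put
\[
\cB(u,v)=(\cL^{a/2}u,\cL^{a/2}v)+(Vu,v).
\]
Problem \eqref{D} means that $u^f-f\in\widetilde H^a(\Omega)$ and $\cB(u^f,\phi)=0$ for all $\phi\in\widetilde H^a(\Omega)$. On this space $\cB$ is a compact perturbation of a coercive form. By (H3) and the Fredholm alternative, the problem and its adjoint are well posed. The measurements are the numbers $\cB(u^f,\varphi)=(u^f,\cL^a\varphi)$, for $f\in C_c^\infty(W)$ and $\varphi\in C_c^\infty(\widetilde W)$.

The following is a variant of the Runge approximation of \cite{GSU}.

\begin{Lemma}\label{runge}
Let $W_0\subset\Omega_e$ be nonempty and open, and let $\lambda\geq0$. Suppose that $y\in L^2(\R^n)$ satisfies $(P-\lambda)y=0$ in $W_0$, and that $(u^f,y)=0$ for all $f\in C_c^\infty(W_0)$. Then $y=0$ in $W_0$. If $\mathcal H=L^2$, then also $y=0$ in $\Omega$.
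\end{Lemma}

\begin{proof}
Choose $v\in\widetilde H^a(\Omega)$ with $\cB(\phi,v)=(\phi,y)$ for all $\phi\in\widetilde H^a(\Omega)$. Then
\begin{equation}\label{adj}
0=(u^f,y)=(f,y)+\cB(u^f-f,v)=(f,y)-(\cL^af,v).
\end{equation}
Take $f=(P-\lambda)P^m\varphi$ with $\varphi\in C_c^\infty(W_0)$, so that $(f,y)=0$. By \eqref{momf}, all moments of $s^a(s+\lambda)(R(s)v,\varphi)$ vanish. Hence $R(s)v=0$ in $W_0$ for all $s>0$.

Now \eqref{momf} with $q=1$ gives $(\cL^af,v)=0$ for every $f\in C_c^\infty(W_0)$. By \eqref{adj}, $y=0$ in $W_0$.

Since $(P+s)R(s)v=0$ in $\Omega_e$, unique continuation gives $R(s)v=0$ in $\Omega_e$. That is, $v\perp\mathcal H$. If $\mathcal H=L^2$, then $v=0$, and so $y=0$ in $\Omega$.
\end{proof}

\section{Inverse problems}\label{sec3}

Assume that the exterior data agree. Fix balls $W_0\Subset W$ and $\widetilde W_0\Subset\widetilde W$ with disjoint closures.

\subsection{Nonlocal inverse problem}

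\begin{Proposition}\label{p1}
We have $a_1=a_2$. For $f\in C_c^\infty(W_0)$ and $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{res}
(\cL_1-z)^{-1}u_1^f=(\cL_2-z)^{-1}u_2^f\quad\text{in }\Omega_e .
\end{equation}
\end{Proposition}

\begin{proof}
Put $e_l(s)=s^{a_l}\sin\pi a_l$ and $w_s=e_1(s)R_1(s)u_1^f-e_2(s)R_2(s)u_2^f$. Test the data against $P^m\varphi$, where $\varphi\in C_c^\infty(\widetilde W_0)$. By Lemma \ref{mom}, all moments of $s\mapsto(w_s,\varphi)$ vanish, and hence $w_s=0$ in $\widetilde W_0$. Also
\begin{equation}\label{ws}
(P+s)w_s=(e_1(s)-e_2(s))f\quad\text{in }\Omega_e .
\end{equation}
The set $\Omega_e\setminus\overline{W_0}$ is connected, so $w_s$ vanishes there.

Fix $s$. Let $y$ be a nonzero solution of $(P+s)y=0$ in a ball slightly larger than $W_0$. It does not vanish identically in $W_0$, so we may choose $f$ with $(f,y)\neq0$. Pairing \eqref{ws} with $y$ gives $e_1(s)=e_2(s)$. Since $s$ was arbitrary, $a_1=a_2$.

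Now \eqref{ws} is homogeneous for every $f$, so $w_s=0$ in $\Omega_e$. This is \eqref{res} for $z<0$. The general case follows by analytic continuation.
\end{proof}

\subsection{Local inverse problem}
We must remove the unknown functions $u_l^f$ from \eqref{res}. We do this by taking the jump of \eqref{res} across the positive real axis.

Fix a ball $\B\supset\overline\Omega\cup\overline{W_0}$, centered at $0$ and of radius $r_0$, such that the coefficients equal $1,I,0,0$ near $\R^n\setminus\B$. Then $\B\cap\Omega_e$ is connected. Let $\Sigma\subset[0,\infty)$ be the discrete set of Dirichlet eigenvalues of $\cL_1$ and $\cL_2$ in $\B$. For $z\notin\Sigma$, let
\[
\Pi_l(z):H^{1/2}(\partial\B)\to H^1(\B),\qquad M_l(z):H^{1/2}(\partial\B)\to H^{-1/2}(\partial\B)
\]
be the solution operator and the Dirichlet-to-Neumann map of $\cL_l-z$. They are holomorphic in $z$, and $M_l(z)^*=M_l(\bar z)$. By Rellich's theorem, $M_l(z)-M_l(-1)$ is compact.

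For $z=k^2$ with $\operatorname{Im}k>0$, let $N(z)h=-\partial_rw|_{\partial\B}$. Here $w\in H^1(\R^n\setminus\overline\B)$ solves $(-\Delta-z)w=0$ with trace $h$. On spherical harmonics of degree $m$, the operator $N(z)$ is multiplication by
\[
-\partial_r\log\big(r^{1-n/2}H^{(1)}_{m+n/2-1}(kr)\big)\big|_{r=r_0}.
\]
We use three standard facts about Hankel functions. These numbers are continuous on $\{\operatorname{Im}k\geq0,\ k\neq0\}$. They equal $m/r_0+O(1)$, locally uniformly on that set. For $k>0$ their imaginary parts are strictly negative, by the Wronskian identity.

Consequently, for $\lambda>0$ the limits $N_\pm=N(\lambda\pm\ii0)$ exist in the norm of operators $H^{1/2}\to H^{-1/2}$, and $N_\pm-N(-1)$ is compact. Moreover $N_-=N_+^*$, and $\operatorname{Im}\langle N_+h,h\rangle<0$ for $h\neq0$.

\begin{Proposition}\label{p2}
$M_1(z)=M_2(z)$ for all $z\notin\Sigma$.
\end{Proposition}

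\begin{proof}
Let $f\in C_c^\infty(W_0)$ and $z\notin[0,\infty)$. Let $h^f(z)$ be the common trace on $\partial\B$ of the two functions in \eqref{res}. The function $u_l^f$ is supported in $\B$. Testing the equation for $(\cL_l-z)^{-1}u_l^f$ in $\B$ against $\Pi_l(\bar z)\eta$ gives
\begin{equation}\label{bie}
(M_l(z)+N(z))h^f(z)=p_l^f(z),\qquad\text{where }\ \langle p_l^f(z),\eta\rangle=(u_l^f,\Pi_l(\bar z)\eta).
\end{equation}
The right side $p_l^f$ is holomorphic in all of $\C\setminus\Sigma$.

Fix $\lambda\in(0,\infty)\setminus\Sigma$ and put $K_\pm=M_1(\lambda)+N_\pm$. These are compact perturbations of the coercive operator $M_1(-1)+N(-1)$. They are injective, since $\operatorname{Im}\langle K_\pm h,h\rangle\neq0$ for $h\neq0$. Hence they are invertible, and $h^f(z)\to h^f_\pm=K_\pm^{-1}p_1^f(\lambda)$ as $z\to\lambda\pm\ii0$.

Subtracting the two equations \eqref{bie} and passing to the limit gives
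\[
(M_1(\lambda)-M_2(\lambda))h_\pm^f=p_1^f(\lambda)-p_2^f(\lambda).
\]
The right side does not depend on the sign. So $M_1(\lambda)-M_2(\lambda)$ annihilates
\begin{equation}\label{jump}
h_+^f-h_-^f=K_+^{-1}(N_--N_+)K_-^{-1}p_1^f(\lambda).
\end{equation}

We claim that the vectors \eqref{jump} are dense in $H^{1/2}(\partial\B)$. The operator $N_--N_+$ has dense range, because its adjoint is injective. It therefore suffices to show that the $p_1^f(\lambda)$ are dense in $H^{-1/2}(\partial\B)$. Suppose that $\eta$ annihilates them, and let $y=\Pi_1(\lambda)\eta$, extended by zero. By Lemma \ref{runge}, $y=0$ in $W_0$. By unique continuation, $y=0$ in $\B\cap\Omega_e$. Thus $\eta=0$, which proves the claim.

So $M_1=M_2$ on $(0,\infty)\setminus\Sigma$, and then on $\C\setminus\Sigma$ by analyticity.
\end{proof}

Let $\varphi\in C_c^\infty(\R^n\setminus\overline\B)$. Inside $\B$, replace $R_1(s)\varphi$ by the solution for $\cL_2+s$ with the same trace. By Proposition \ref{p2} the result is $R_2(s)\varphi$. So $R_1(s)\varphi=R_2(s)\varphi$ outside $\B$, and by unique continuation in all of $\Omega_e$.

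Now let $\varphi\in C_c^\infty(\Omega_e)$. By self-adjointness and what we just proved, $R_1(s)\varphi-R_2(s)\varphi$ vanishes outside $\B$. It is annihilated by $P+s$ in $\Omega_e$. Hence
\begin{equation}\label{extres}
R_1(s)\varphi=R_2(s)\varphi\quad\text{in }\Omega_e,\qquad s>0,\ \varphi\in C_c^\infty(\Omega_e).
\end{equation}

It follows that $(g(\cL_1)\varphi,\varphi')=(g(\cL_2)\varphi,\varphi')$ for all bounded Borel functions $g$ and all $\varphi,\varphi'\in L^2(\Omega_e)$. Therefore
\[
T\sum_j g_j(\cL_1)\varphi_j=\sum_j g_j(\cL_2)\varphi_j
\]
defines a unitary map $\mathcal H_1\to\mathcal H_2$. We set $T=0$ on $\mathcal H_1^\perp$. Then
\begin{equation}\label{T}
Tg(\cL_1)=g(\cL_2)T,\qquad T\varphi=T^*\varphi=\varphi\quad\text{for }\varphi\in L^2(\Omega_e).
\end{equation}

\begin{Lemma}\label{trans}
Suppose that a bounded operator $T$ satisfies \eqref{T}. Then $\cC^{(1)}_{\partial\Omega}(z)=\cC^{(2)}_{\partial\Omega}(z)$ for all $z\in\C$. If also $a_1=a_2$ and $TV_1=V_2T$, then the exterior data agree.
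\end{Lemma}

\begin{proof}
By \eqref{T}, the operators $T$ and $T^*$ do not change the restriction of a function to $\Omega_e$. They are bounded on $H^t(\R^n)$ for $0\le t\le1$, and $Q_2(Tu,\phi)=Q_1(u,T^*\phi)$.

Let $v_1\in H^1(\R^n)$ satisfy $(\cL_1-z)v_1=0$ in $\Omega$, and put $v_2=Tv_1$. For $\phi\in H^1(\R^n)$ we have $T^*\phi-\phi\in\widetilde H^1(\Omega)$. Thus
\[
Q_2(v_2,\phi)-z(v_2,\phi)=Q_1(v_1,T^*\phi)-z(v_1,T^*\phi)=Q_1(v_1,\phi)-z(v_1,\phi).
\]
The integrals over $\Omega_e$ on the two sides are equal. Cancelling them shows that $(\cL_2-z)v_2=0$ in $\Omega$, and that $v_1$ and $v_2$ have the same Cauchy data. The reverse inclusion follows by using $T^*$.

Under the additional hypotheses, $\cB_2(Tu,\phi)=\cB_1(u,T^*\phi)$. Since $T$ and $T^*$ preserve $\widetilde H^a(\Omega)$, we get $Tu_1^f=u_2^f$. Hence $\cB_2(u_2^f,\varphi)=\cB_1(u_1^f,\varphi)$ for $\varphi\in C_c^\infty(\Omega_e)$.
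\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The direct statement follows from Proposition \ref{p1}, \eqref{T} and Lemma \ref{trans}.

For the converse, assume \eqref{allz} and let $\varphi\in C_c^\infty(\Omega_e)$. Inside $\Omega$, replace $R_1(s)\varphi$ by a solution for $\cL_2+s$ with the same Cauchy data. The result is $R_2(s)\varphi$. This proves \eqref{extres}, so $T$ can be constructed as above, and Lemma \ref{trans} applies with $V_1=V_2=0$.
\end{proof}

\section{Uniqueness up to gauge}\label{sec4}

We keep the assumption that the exterior data agree, and the operator $T$ from Section \ref{sec3}.

\begin{Proposition}\label{geo}
In each of the cases {\rm(i)--(iii)}, $T$ is unitary and $Tu=(\kappa u)\circ\F^{-1}$, where $\F$ is a bi-Lipschitz bijection of $\R^n$ and $\kappa^{\pm1}\in L^\infty$.
\end{Proposition}

We first deduce the results of the introduction from this proposition.

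\begin{proof}[Proof of Theorem \ref{thm2}]
The ``if'' part is Lemma \ref{trans} with $T=\cU$.

For the ``only if'' part, $a_1=a_2$ by Theorem \ref{thm1}. We have $\varphi\circ\F=\kappa\varphi$ for all $\varphi\in C_c(\Omega_e)$, which forces $\F=\mathrm{Id}$ and $\kappa=1$ in $\Omega_e$. So $T$ is a gauge transformation, and $\cL_2=T\cL_1T^{-1}$ by \eqref{T}. Since $T$ is unitary, $\mathcal H_l=L^2$.

By \eqref{res} and \eqref{T}, $R_2(s)(Tu_1^f-u_2^f)=0$ in $\Omega_e$ for all $s$. Hence $Tu_1^f=u_2^f$ for $f\in C_c^\infty(W_0)$. For $\phi\in\widetilde H^a(\Omega)$ we get
\[
0=\cB_2(u_2^f,\phi)-\cB_1(u_1^f,T^*\phi)=\big((V_2T-TV_1)u_1^f,\phi\big).
\]
Thus $(V_2\circ\F-V_1)u_1^f=0$ in $\Omega$. The functions $u_1^f|_\Omega$ are dense in $L^2(\Omega)$, by Lemma \ref{runge} applied to $y$ supported in $\overline\Omega$. So $V_1=V_2\circ\F$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
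Unitarity gives $\rho_2=\F_*(|\kappa|^{-2}\rho_1)$. Since $\cU$ preserves $H^1$, we have $\kappa\in H^1_{\rm loc}$. Insert $u=e^{\ii\tau\xi\cdot x}\phi$, with $\phi\in C_c^\infty$ real, in
\begin{equation}\label{forms}
Q_2(\cU u,\cU u)=Q_1(u,u).
\end{equation}
Both sides are polynomials in $\tau$. The coefficients of $\tau^2$ give $A_2=\F_*(|\kappa|^{-2}A_1)$. Hence $g_1=\F^*g_2$.

Suppose that $b_l=0$ and $c_l=0$. Let $\chi\in C_c^\infty$ equal $1$ near $\overline\Omega$, and put $v=\cU\chi-\chi$. Both $v$ and $\cU^{-1}v$ are supported in $\overline\Omega$. So
\[
Q_2(v,v)=Q_2(\cU\chi,v)=Q_1(\chi,\cU^{-1}v)=0 .
\]
Thus $v=0$ and $\kappa=1$.

In the isotropic case $\F$ is $1$-quasiconformal. By the Liouville--Gehring--Reshetnyak theorem (Weyl's lemma if $n=2$), it is a M\"obius map, and hence the identity. Thus $|\kappa|=1$, $\gamma_1=\gamma_2$ and $V_1=V_2$. Put $\beta_l=b_l/\gamma$ and $q_l=c_l-|b_l|^2/\gamma$, so that $Q_l(u,u)=\int\gamma|\nabla u+\ii\beta_lu|^2+q_l|u|^2\,dx$. The remaining coefficients in \eqref{forms} give $\beta_1=\beta_2-\ii\bar\kappa\nabla\kappa$ and $q_1=q_2$. So $\kappa$ is Lipschitz. Locally $\kappa=e^{\ii\vartheta}$ and $\beta_1-\beta_2=\nabla\vartheta$.
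\end{proof}

\subsection{Piecewise Lipschitz coefficients}
In this subsection and in Section \ref{sec5}, $\cL$ is piecewise Lipschitz. Let $\mathcal O$ be the open set of points near which $\rho,A,b$ are Lipschitz. It has full measure. We shrink the neighborhoods $U$ in the definition so that $U^\pm$ are connected Lipschitz domains, and so that the coefficients on each side extend to $U$ as Lipschitz elliptic coefficients. The set $\R^n\setminus S$ is connected, because $S$ is closed and has zero $(n-1)$-dimensional measure.

We need two lemmas.

\begin{Lemma}\label{wave}
Let $E$ be a nonempty open set, $t_*>0$ and $f\in L^2$. Then $\cos(t\sqrt\cL)f=0$ in $E$ for all $|t|<t_*$ if and only if $f=0$ a.e.\ in $\{d(\cdot,E)<t_*\}$.
\end{Lemma}

\begin{Lemma}\label{part}
Let $\R^n$ be partitioned into compact sets, called classes. Suppose that for each class $K$ the function $d(\cdot,K)$ is constant on every class. If all points of some nonempty open set are classes, then every class is a point.
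\end{Lemma}

Lemma \ref{wave} is proved in Section \ref{sec5}, and Lemma \ref{part} at the end of this subsection.

\begin{proof}[Proof of Proposition \ref{geo} in case {\rm(i)}]
Lemma \ref{wave} with $E=\Omega_e$ and $t_*\to\infty$ shows that $\mathcal H_l^\perp=0$. So $T$ is unitary.

Let $X=X_1\sqcup X_2$ be two copies of $\R^n$, with the distances $d_1$ and $d_2$. Let $\mathcal A$ be the set of real continuous functions $m=(m_1,m_2)$ on $X$ such that $m_1,m_2$ have a common limit at infinity and $Tm_1=m_2T$ as operators. This is a separable, uniformly closed algebra with unit. It contains $(\varphi,\varphi)$ for real $\varphi\in C_c(\Omega_e)$.

Suppose that $E_1,E_2$ are nonempty bounded open sets with $T1_{E_1}=1_{E_2}T$. The operator $T$ intertwines the wave propagators. By Lemma \ref{wave}, it therefore maps $L^2(\{d_1(\cdot,E_1)\geq t\})$ onto $L^2(\{d_2(\cdot,E_2)\geq t\})$, and so it intertwines the corresponding orthogonal projections. Integrating in $t$ gives
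\begin{equation}\label{dist}
\big((t-d_1(\cdot,E_1))_+,\ (t-d_2(\cdot,E_2))_+\big)\in\mathcal A,\qquad t>0 .
\end{equation}
Taking $E_1=E_2\subset\Omega_e$, we see that $\mathcal A$ separates each point of $X$ from infinity.

For $p,q\in X$, write $p\sim q$ if $m(p)=m(q)$ for all $m\in\mathcal A$. Fix $p$ and let $K$ be its class. Let $(m^j)$ be a dense sequence in $\mathcal A$, and put
\[
w=\sum_j2^{-j}\min(|m^j-m^j(p)|,1)\in\mathcal A .
\]
The zero set of $w$ is $K$, and $w$ has a positive limit at infinity. For small $\eps$, the sets $E_l^\eps=\{w_l<\eps\}$ are bounded and open. By the functional calculus, $T1_{E_1^\eps}=1_{E_2^\eps}T$. One of the two sets contains $p$, so both are nonempty.

Let $\eps\to0$. By compactness, both sets $K_l=K\cap X_l$ are nonempty and compact, and $d_l(\cdot,E_l^\eps)\to d_l(\cdot,K_l)$ uniformly. So \eqref{dist} holds with $K_l$ in place of $E_l$. Consequently, the function equal to $d_l(\cdot,K_l)$ on $X_l$ is constant on every class in $X$.

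Each point of $\Omega_e\subset X_l$ is separated from all other points of $X_l$ by the functions $(\varphi,\varphi)$. By Lemma \ref{part}, every $K_l$ is a single point. Thus $\sim$ defines a bijection $\F:X_1\to X_2$ with $d_2(\F x,\F y)=d_1(x,y)$. In particular, $\F$ is bi-Lipschitz.

The first components of the elements of $\mathcal A$ separate the points of $\R^n\cup\{\infty\}$. By the Stone--Weierstrass theorem, $Tm=(m\circ\F^{-1})T$ for all $m\in C_0(\R^n)$. The bounded invertible operator $u\mapsto(Tu)\circ\F$ therefore commutes with all these multiplications. So it is multiplication by a function $\kappa$ with $\kappa^{\pm1}\in L^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{part}]
Let $\delta(x)$ be the Euclidean diameter of the class of $x$, and let $Z=\{\delta=0\}$. The classes of $x$ and $y$ are within Hausdorff $d$-distance $d(x,y)$ of each other. So $\delta$ is continuous and $Z$ is closed.

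Say that a ball is $\eps$-flat if $(1+\eps)^{-2}I\le A/\rho\le(1+\eps)^2I$ a.e.\ in it. If $B(x,r)$ is $\eps$-flat, then
\begin{align}
d(x,y)&\le(1+\eps)|x-y|&&\text{for }|x-y|\le r,\label{up}\\
d(x,y)&\geq(1+\eps)^{-1}\min(|x-y|,r)+c_0(|x-y|-r)_+&&\text{for all }y,\label{low}
\end{align}
where $c_0>0$ depends only on the ellipticity constants. Indeed, an admissible function has gradient at most $1+\eps$ in the ball, and the right side of \eqref{low} is an admissible function of $y$.

\smallskip\noindent
\emph{Step 1. If $B(p,r)$ is $\eps$-flat with $\eps=1/20$, and $\delta\le r/100$ in $B(p,r)$, then $\delta(p)=0$.}

Let $K$ be a class which meets $B(p,r/2)$ and has diameter $\delta=|x-x'|>0$, where $x,x'\in K$. By \eqref{up} and \eqref{low}, on $\overline B(x,3\delta)$ the distance $d$ differs from the Euclidean distance by a factor of at most $1+\eps$.

Put $z=2x-x'$. For $y\in K$ we have $|z-y|\geq|z-x'|-|x'-y|\geq\delta$, with equality for $y=x$. So $\ell=d(z,K)$ lies between $(1+\eps)^{-1}\delta$ and $(1+\eps)\delta$.

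Let $K'$ be the class of $z$. By hypothesis, $d(x',K')=d(K,K')=\ell$. Choose $z'\in K'$ with $d(z',x')=\ell$. Then $d(z',x)\geq\ell$. Hence $|z'-x'|\le(1+\eps)^2\delta$ by \eqref{low}, and $|z'-x|\geq(1+\eps)^{-2}\delta$. As $x$ is the midpoint of $z$ and $x'$, the parallelogram law gives
\[
|z-z'|^2=2|x-z'|^2+2\delta^2-|x'-z'|^2\geq\big(2(1+\eps)^{-4}+2-(1+\eps)^4\big)\delta^2\geq\tfrac94\delta^2 .
\]
So $\delta(z)\geq\frac32\delta$, and $z$ is within Euclidean distance $2\delta$ of every point of $K$.

If $\delta(p)>0$, we iterate this from $p_0=p$. We get points with $\delta(p_{j+1})\geq\frac32\delta(p_j)$ and $|p_{j+1}-p_j|\le2\delta(p_j)$. Then $|p_{j+1}-p|\le6\delta(p_j)\le6r/100$, so the iteration never stops. But then $\delta(p_j)\to\infty$, a contradiction.

\smallskip\noindent
\emph{Step 2. Let $\sigma$ be $C^1$ near $x_0$, with $\sigma(x_0)=0$ and $\nabla\sigma(x_0)\neq0$. Suppose that, near $x_0$, the set $\{\sigma<0\}$ lies in $Z$ and $A/\rho$ is Lipschitz on $\{\sigma>0\}$. Then $x_0$ is an interior point of $Z$.}

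An affine change of variables does not affect $Z$. So we may assume that $x_0=0$, that $\nabla\sigma(0)=e_n$, and that $A/\rho\to I$ at $0$ from within $\{\sigma>0\}$. Let $Y\subset Z$ be the intersection of $\{\sigma\le0\}$ with a small closed ball about $0$. Let $h$ be the Euclidean distance to $Y$.

Let $x\notin Y$ tend to $0$, and let $x'$ be in the class of $x$. Then $x'\notin Y$, and $d(x',z)=d(x,z)$ for all $z\in Y$. In particular, $x'\to0$. The balls $B(x,h(x))$ and $B(x',h(x'))$ are $\eps$-flat with $\eps=o(1)$. Take $z\in Y$ with $|x-z|=h(x)$. By \eqref{up} and \eqref{low},
\[
(1+\eps)^{-1}h(x')+c_0\big(|x'-z|-h(x')\big)\le d(x',z)=d(x,z)\le(1+\eps)h(x).
\]
Hence $h(x')\le(1+\eps)^2h(x)$, and the same holds with $x$ and $x'$ exchanged. So both $h(x')$ and $|x'-z|$ equal $(1+o(1))h(x)$.

Since $\sigma(z)=0$ and $\sigma$ is $C^1$, for $y\in\{x,x'\}$ we have
\[
(1-o(1))h(y)\le\sigma(y)=(y-z)\cdot e_n+o(|y-z|).
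\]
It follows that $x-z$ and $x'-z$ both equal $h(x)e_n+o(h(x))$. These estimates are uniform in $x'$, so $\delta(x)=o(h(x))$. Step 1, applied to $B(p,h(p)/2)$, gives $\delta(p)=0$ for all $p\notin Y$ near $0$.

\smallskip\noindent
\emph{Step 3.} Let $Z^\circ\neq\emptyset$ be the interior of $Z$. Suppose that a component of $\mathcal O$ meets $Z^\circ$ without being contained in it. Then some ball in $Z^\circ$ has a boundary point in $\mathcal O\setminus Z^\circ$. This contradicts Step 2, applied to the boundary of that ball.

Now let $x_0\notin S$ lie in the closure of $Z^\circ$. Then $Z^\circ$ meets one of the connected sets $U^\pm\subset\mathcal O$, and so contains it. By Step 2, $x_0\in Z^\circ$. Since $\R^n\setminus S$ is connected, it is contained in $Z^\circ$. Hence $Z=\R^n$.
\end{proof}

\subsection{Two dimensions}
We use two published results for real, symmetric, bounded measurable, uniformly elliptic matrices in the plane.
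\begin{itemize}
\item If $\sigma_1$ and $\sigma_2$ have the same Dirichlet-to-Neumann map on a disc, then $\sigma_2=\F_*\sigma_1$ for a quasiconformal homeomorphism $\F$ of the disc which is the identity on the boundary \cite[Theorem 1]{ALP}.
\item A solution of $-\nabla\cdot A\nabla u+qu=0$ in $\R^2$, with $q$ real and bounded, which vanishes in an open set is zero \cite{Al}.
\end{itemize}
We apply the first result to a family of Liouville transforms. The use of a second frequency to separate coefficients goes back to \cite{Na}.

\begin{proof}[Proof of Proposition \ref{geo} in case {\rm(ii)}]
Fix $s_0>0$ with $c_l+s_0\rho_l\geq0$ for $l=1,2$. We first show that the functions
\begin{equation}\label{span}
R_l(s)\varphi,\qquad s\geq s_0,\quad\varphi\in C_c^\infty(\R^2\setminus\overline\B),
\end{equation}
span a dense subspace of $L^2$. By analyticity in $s$, their orthogonal complement is invariant under $R_l(1)$. Its elements are supported in $\overline\B$, because $sR_l(s)\to I$ strongly. So $R_l(1)$ is compact on this complement. If the complement were nonzero, it would contain a compactly supported eigenfunction of $\cL_l$, contrary to \cite{Al}. This proves the density. In particular, $T$ is unitary.

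Let $s\geq s_0$, let $\eta\in C^\infty(\partial\B)$ be positive, and put $h_l=\Pi_l(-s)\eta$. By the maximum principle and Harnack's inequality, $h_l$ is bounded above and below by positive constants. Write $Q_l^s=Q_{l,\B}+s(\cdot,\cdot)_\B$. For real $v\in H^1(\B)\cap L^\infty$ and $\phi\in C^\infty(\overline\B)$, the product rule gives
\[
\int_\B h_l^2A_l\nabla v\cdot\nabla(\phi/h_l)\,dx=Q_l^s(h_lv,\phi)-Q_l^s(h_l,v\phi).
\]
Let $v$ solve $\nabla\cdot h_l^2A_l\nabla v=0$ with smooth boundary values. The identity shows first that $(\cL_l+s)(h_lv)=0$ in $\B$. It then expresses the Dirichlet-to-Neumann map of $h_l^2A_l$ in terms of $\eta$ and $M_l(-s)$. By Proposition \ref{p2} and \cite{ALP},
\begin{equation}\label{alp}
h_2^2A_2=\F_*(h_1^2A_1)\quad\text{in }\B .
\end{equation}
We extend $\F$ by the identity to a quasiconformal map of the plane.

The map $\F$ does not depend on $s$ or $\eta$. Indeed, by \eqref{alp} it carries the conformal structure of $A_1$ to that of $A_2$. In global isothermal coordinates for these two structures, it is a conformal bijection of the plane, and hence affine. So it is determined by its values outside $\B$.

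Taking determinants in \eqref{alp} gives
\[
h_2\circ\F=\kappa h_1,\qquad \kappa=\Big(\frac{\det A_1}{\det A_2\circ\F}\Big)^{1/4}.
\]
The function $\kappa$ does not depend on $s$ or $\eta$, and it equals $1$ outside $\B$. By linearity, the identity holds for all smooth $\eta$. In view of \eqref{extres}, we have $(Tu)\circ\F=\kappa u$ for the functions $u$ in \eqref{span} with $l=1$. Since $\F^{\pm1}$ preserve null sets, this extends to all $u\in L^2$ by a.e.\ convergence of subsequences.

Unitarity of $T$ now gives $\kappa^2(\rho_2\circ\F)\det D\F=\rho_1$. So the Jacobian of $\F$ is bounded above and below. Together with quasiconformality, this shows that $\F$ is bi-Lipschitz.
\end{proof}

\subsection{The Euclidean Laplacian}
We use the \v Cernavski\u\i--V\"ais\"al\"a theorem \cite{Va}, see also \cite[Chapter I, \S4]{Ri}. It states that the local degree of a continuous, discrete and open map $\R^n\to\R^n$ is either positive at every point or negative at every point. The energy comparison below is in the spirit of \cite{BI}.

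\begin{proof}[Proof of Proposition \ref{geo} in case {\rm(iii)}]
Write $A=A_1$ and $\rho=\rho_1$. Here $0\notin\Sigma$. Differentiating $\langle M_l(z)1,1\rangle$ at $z=0$ and using Proposition \ref{p2} gives $\int_\B\rho\,dx=|\B|$.

Let $\F$ be the map whose components are $A$-harmonic in $\B$ and which is the identity outside $\B$. Since $M_1(0)=M_2(0)$, its components are $A$-harmonic in $\R^n$. By unique continuation, $\F=\mathrm{Id}$ in $\Omega_e$.

For $\xi\in\R^n$, let $h=\Pi_1(-|\xi|^2)e^{\xi\cdot x}$. This function is bounded above and below by positive constants, and it has the same Cauchy data on $\partial\B$ as $e^{\xi\cdot x}$. Put $v=\log h$. Testing the equation for $h$ against $\phi/h$, with $\phi\in C^\infty(\overline\B)$, gives
\begin{equation}\label{hc}
\int_\B A\nabla v\cdot\nabla\phi+\big(|\xi|^2\rho-A\nabla v\cdot\nabla v\big)\phi\ dx=\int_{\partial\B}(\xi\cdot\nu)\,\phi\,dS .
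\end{equation}
With $\phi=1$ we get
\[
\int_\B A\nabla v\cdot\nabla v\,dx=|\xi|^2|\B|=\langle M_1(0)(\xi\cdot x),\xi\cdot x\rangle .
\]
The right side is the least energy of a function with boundary values $\xi\cdot x$. So $v$ is the minimizer $\xi\cdot\F$. Then \eqref{hc} gives $A\nabla v\cdot\nabla v=|\xi|^2\rho$. Since $\xi$ is arbitrary, $D\F\,A\,D\F^\top=\rho I$ a.e.

Thus $\F$ is Lipschitz, with some constant $C_\F$. For Schwartz functions $f$, the chain rule gives
\begin{equation}\label{hm}
\cL_1(f\circ\F)=-(\Delta f)\circ\F,\qquad R_1(s)(f\circ\F)=(R_2(s)f)\circ\F .
\end{equation}
In particular, $\int(\Delta f)\circ\F\,\rho\,dx=0$ for $f\in C_c^\infty$. So the image of the measure $\rho\,dx$ under $\F$ is a harmonic function. It equals $1$ near infinity, and hence everywhere.

If $\F^{-1}(y)$ contains $N$ points, then for small $r$ there are $N$ disjoint balls of radius $r$ which are mapped into $B(y,C_\F r)$. Comparing measures gives $N\operatorname{ess\,inf}\rho\le C_\F^n$. So $\F$ is discrete.

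Next let $x,y\in\R^n$ and $\ell>|\F(x)-y|$. Take $0\le f\in C_c^\infty(B(y,\eps))$ nonzero, with $\eps$ small, and put $E=B(x,\eps)$. For large $s$, the kernel of $(-\Delta+s)^{-1}$ is at least $e^{-2\ell\sqrt s}$ at distances up to $\ell$. So \eqref{hm} gives
\[
(R_1(s)(f\circ\F),1_E)\geq C^{-1}e^{-2\ell\sqrt s}.
\]
Comparing with \eqref{DG} for $\tau=\sqrt s/2$, we get $d_1\big(E,\F^{-1}(B(y,\eps))\big)\le4\ell$. Let $\eps\to0$ and then $\ell\to|\F(x)-y|$. Since $\F$ is proper,
\begin{equation}\label{colip}
d_1(x,\F^{-1}(y))\le4|\F(x)-y| .
\end{equation}
Therefore $\F$ is open and onto. Its degree is $1$, and this is the sum of the local degrees over any fiber. By the theorem quoted above, each fiber is a single point. By \eqref{colip}, $\F$ is bi-Lipschitz.

Finally, $f\mapsto f\circ\F$ is unitary from $L^2(dx)$ to $L^2(\rho\,dx)$. By \eqref{hm}, it agrees with $T^*$ on the functions $R_2(s)\varphi$, $\varphi\in C_c^\infty(\Omega_e)$. These span a dense subspace, by Lemma \ref{wave} for $-\Delta$. So $Tu=u\circ\F^{-1}$.
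\end{proof}

\section{Unique continuation for waves}\label{sec5}

The next statement is Tataru's theorem \cite{Ta}; see \cite{LaLe} for an exposition. It is usually stated for $C^1$ or smoother coefficients. We therefore include a proof for Lipschitz coefficients, which follows his method.

\begin{Proposition}\label{tat}
Let $\rho,A,b$ be Lipschitz near $x_0$, and let $u\in H^2$ solve $(\partial_t^2+\cL)u=0$ near $y_0=(t_0,x_0)$. Let $\Psi$ be real and $C^2$, with $\rho(\partial_t\Psi)^2<A\nabla_x\Psi\cdot\nabla_x\Psi$ at $y_0$. If $u=0$ in $\{\Psi>\Psi(y_0)\}$ near $y_0$, then $u=0$ near $y_0$.
\end{Proposition}

We first use it to prove Lemma \ref{wave}.

\begin{proof}[Proof of Lemma \ref{wave}]
Let $u(t)=\cos(t\sqrt\cL)f$.

Suppose that $f=0$ in $\{d(\cdot,E)<t_*\}$, and let $\varphi\in L^2(E)$. The Laplace transform of the bounded continuous function $(u(t),\varphi)$ is $\zeta(R(\zeta^2)f,\varphi)$. By \eqref{DG} with $\tau=\zeta-1$, it is $O(e^{-\zeta t_*})$ as $\zeta\to+\infty$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, $(u(t),\varphi)=0$ for $0\le t\le t_*$; compare \cite{CS}. Since $u$ is even in $t$, this proves one implication.

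For the converse, we convolve $u$ in $t$ with an even mollifier, at the cost of an arbitrarily small decrease of $t_*$. We may thus assume that $u$ is smooth in $t$ with values in $\operatorname{Dom}\cL$. Then $u$ is locally in $H^2$ wherever it solves an equation with Lipschitz $\rho,A,b$. Put
\[
\theta(x)=\min\big(t_*,\ \inf\{|t|:\ (t,x)\in\supp u\}\big).
\]
This function is lower semicontinuous and equals $t_*$ in $E$. We shall show that it agrees off $S$ with an admissible function. Then $\theta\geq t_*-d(\cdot,E)$ off $S$. Since $f=u(0)$ vanishes near each point where $\theta>0$, the lemma follows.

Let $B(x_0,r)\Subset\mathcal O$, and let $A/\rho\geq K^{-2}I$ in this ball. We claim that
\begin{equation}\label{lip}
\theta(x_1)\geq\theta(x_0)-K|x_1-x_0|,\qquad x_1\in B(x_0,r).
\end{equation}
Suppose that $|t_1|+K|x_1-x_0|<\theta(x_0)$, and put
\[
\Xi(t,x)=K|x-x_0|+\big((t-t_1)^2+\eps^2\big)^{1/2}.
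\]
For small $\eps>0$, the set $\{\Xi\le\Xi(t_1,x_1)\}$ is a compact subset of $\{|t|<\theta(x_0)\}\times B(x_0,r)$. If it meets $\supp u$, then $\Xi$ attains its minimum over $\supp u$ in this set, at a point with $x\neq x_0$. This contradicts Proposition \ref{tat} with $\Psi=-\Xi$. So $(t_1,x_1)\notin\supp u$, which proves \eqref{lip}.

It follows that $\theta$ is locally Lipschitz in $\mathcal O$. Given a point of $\mathcal O$, choose linear coordinates in which $A/\rho=I$ at that point. Then $K$ can be taken arbitrarily close to $1$ in \eqref{lip}. Hence $A\nabla\theta\cdot\nabla\theta\le\rho$ a.e.

Next consider one of the neighborhoods $U$, and a point $x\in U$ with $\sigma(x)=0$. The function $\theta$ is Lipschitz on $U^\pm$, so it has one-sided limits $\theta^\pm(x)$. By lower semicontinuity, $\theta(x)\le\theta^\pm(x)$.

Let $0<t'<\theta^-(x)$. There is a ball $B$ about $x$ such that $u=0$ in $(-t',t')\times(B\cap U^-)$. So in all of $(-t',t')\times B$, the function $u$ is a weak solution of the wave equation whose coefficients $\rho,A,b$ are the Lipschitz extensions of those on $U^+$. The proof of \eqref{lip}, applied to that equation, shows that $\min(\theta,t')$ is continuous in $B$. It equals $t'$ in $B\cap U^-$, so $\theta(x)\geq t'$. Thus $\theta(x)=\theta^-(x)$, and in the same way $\theta(x)=\theta^+(x)$.

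We conclude that $\theta$ is locally Lipschitz in $\R^n\setminus S$, with bounded gradient. Almost every line parallel to a coordinate axis misses $S$, so $\theta\in W^{1,\infty}(\R^n)$. Its Lipschitz representative is admissible and agrees with $\theta$ off $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tat}]
Write $y=(t,x)$ and $x=(x_1,x')$. After an affine change of variables and a normalization of $\Psi$, we may assume that $y_0=0$, that $G=A/\rho$ satisfies $G(0)=I$, and that
\[
|\Psi-\ell|\le C_0|y|^2,\qquad \ell=kt+x_1,\quad|k|<1 .
\]
The equation is $\Box u=0$, where $\Box$ is the sum of $-\partial_t^2+\nabla_x\cdot G\nabla_x$ and a first order operator in $x$ with bounded coefficients independent of $t$.

\smallskip\noindent
\emph{The weight.} Let $C_1=2C_0+1$. For a large $\lambda$ to be chosen, put
\[
\phi=\alpha(t)+\psi(x),\qquad\alpha=kt-\tfrac\lambda2t^2,\qquad\psi=x_1+\tfrac\lambda2x_1^2-C_1|x'|^2 .
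\]
Then
\[
\phi=\ell\,\big(1+\tfrac\lambda2\ell-\lambda kt\big)-\tfrac\lambda2(1-k^2)t^2-C_1|x'|^2 .
\]
On $\supp u$ near $0$ we have $\ell\le C_0|y|^2$, so the first term is at most $2C_0|y|^2-|\ell|/2$. Also $|y|^2\le2\ell^2+3t^2+|x'|^2$. So for large $\lambda$, in a neighborhood of $0$ depending on $\lambda$,
\begin{equation}\label{neg}
\phi\le-|y|^2\quad\text{on }\supp u .
\end{equation}

Fix $\mu>1$ with $\nu:=1-\mu k^2>0$. Put $\eps=(\mu-1)/\lambda$ and $\Gamma=\exp(\eps\partial_t^2/2\tau)$. From $\Gamma t=(t+\eps\tau^{-1}\partial_t)\Gamma$ we get $\Gamma(\partial_t-\tau\alpha')=(\mu\partial_t-\tau\alpha')\Gamma$. Therefore
\[
\Gamma e^{\tau\phi}\Box=\Box_\tau\Gamma e^{\tau\phi},\qquad \Box_\tau=e^{\tau\tilde\phi}\,\widetilde\Box\,e^{-\tau\tilde\phi},\qquad\tilde\phi=\alpha/\mu+\psi ,
\]
where $\widetilde\Box$ is $\Box$ with $\partial_t^2$ replaced by $\mu^2\partial_t^2$.

\smallskip\noindent
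\emph{The Carleman estimate.} Now let $\nabla=\nabla_y$, and put
\begin{gather*}
\mathbf G=\operatorname{diag}(-\mu^2,G),\qquad X=\mathbf G\nabla\tilde\phi,\qquad p=X\cdot\nabla\tilde\phi,\\
H=\nabla^2\tilde\phi=\operatorname{diag}(-\lambda/\mu,\ \lambda,\ -2C_1I_{n-1}).
\end{gather*}
With the constant $\eta=\tr(\mathbf G(0)H)+\nu\lambda$, define
\[
\mathcal Sv=\nabla\cdot\mathbf G\nabla v+\tau^2pv,\qquad \mathcal Nv=-2X\cdot\nabla v-\eta v .
\]
Then $|\Box_\tau v-\mathcal Sv-\tau\mathcal Nv|\le C_\lambda(|\nabla v|+\tau|v|)$ for $\tau\geq1$.

Let $v\in H^2$ be real and supported in $\{|y|<4r\}$. Integration by parts, which involves only first derivatives of $G$, gives
\begin{align*}
\int\mathcal Sv\,\mathcal Nv=\int\Big\{&\big(2\mathbf G^{im}\partial_mX^j-\partial_m(X^m\mathbf G^{ij})+\eta\mathbf G^{ij}\big)\partial_iv\,\partial_jv\\
&+\tau^2\big(\nabla\cdot(pX)-\eta p\big)v^2\Big\}.
\end{align*}
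Take $r$ small depending on $\lambda$. Then $\nabla\tilde\phi$ is bounded independently of $\lambda$. So are the coefficients which contain a derivative of $G$, and the errors made by freezing the other coefficients at $0$. Hence the integrand equals
\[
2H(\mathbf G\nabla v,\mathbf G\nabla v)+\nu\lambda\,\mathbf G\nabla v\cdot\nabla v+\tau^2\big(2H(X,X)-\nu\lambda p\big)v^2+O(|\nabla v|^2+\tau^2v^2),
\]
with $\mathbf G,X,p$ evaluated at $0$ and the implied constant independent of $\lambda$.

At $0$ we have $X=(-\mu k,1,0)$, $p=1-k^2$ and $H(X,X)=\nu\lambda$. So the integrand is at least
\[
(\nu\lambda-C)\big(|\nabla_xv|^2+\tau^2v^2\big)-C_\lambda(\partial_tv)^2,
\]
with $C$ independent of $\lambda$. Fix $\lambda$ large, and then $r$ small. The operators $\mathcal S$ and $\mathcal N$ are real, and $\|\mathcal Sv+\tau\mathcal Nv\|^2\geq2\tau\operatorname{Re}\int\mathcal Sv\,\overline{\mathcal Nv}$. For large $\tau$ and complex $v$ we therefore obtain
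\begin{equation}\label{carl}
\tau\|\nabla v\|^2+\tau^3\|v\|^2\le C\|\Box_\tau v\|^2+C\tau\|\partial_tv\|^2 .
\end{equation}

\smallskip\noindent
\emph{Conclusion.} Let $w=\chi u$, where $\chi\in C_c^\infty(\{|y|<r\})$ equals $1$ near $0$, and put $w_\tau=e^{\tau\phi}w$. Below, $\delta$ denotes positive constants independent of $\tau$. By \eqref{neg},
\[
\|w_\tau\|_{H^1}\le C\tau,\qquad \|e^{\tau\phi}\Box w\|\le Ce^{-\delta\tau}.
\]
The kernel of $\Gamma$ is a Gaussian in $t$ with variance $\eps/\tau$, so $\|\Gamma w_\tau\|_{H^1(|t|>2r)}\le Ce^{-\delta\tau}$. Splitting the time frequencies at $\beta\tau$, for any $\beta>0$, gives
\[
\|\partial_t\Gamma w_\tau\|\le\beta\tau\|\Gamma w_\tau\|+C\tau e^{-\eps\beta^2\tau/2}.
\]
Apply \eqref{carl} to $v=\chi_0(t)\Gamma w_\tau$, where $\chi_0\in C_c^\infty(-3r,3r)$ equals $1$ on $[-2r,2r]$. If $\beta$ is small, the term $C\beta^2\tau^3\|v\|^2$ is absorbed by the left side, and all other terms on the right are exponentially small. So $\|\Gamma w_\tau\|\le Ce^{-\delta\tau}$ for large $\tau$.

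Let $g\in L^2$ have compactly supported Fourier transform in $t$. The function
\[
J(\zeta)=\int e^{\zeta(\phi+\delta)}w\bar g\,dy
\]
is entire of exponential type and bounded on the imaginary axis. It is also bounded on the positive real axis, because $J(\tau)=e^{\delta\tau}\int\Gamma w_\tau\,\overline{\Gamma^{-1}g}\,dy$ and $\Gamma^{-1}g$ stays bounded in $L^2$ for $\tau\geq1$. By the Phragm\'en--Lindel\"of theorem, $J$ is bounded in the right half-plane.

By the Paley--Wiener theorem, the image of the measure $w\bar g\,dy$ under $\phi$ is then supported in $(-\infty,-\delta]$. That is, $\int\vartheta(\phi)w\bar g\,dy=0$ for all $\vartheta\in C_c(-\delta,\infty)$. The functions $g$ are dense in $L^2$. So $w=0$ in $\{\phi>-\delta\}$, which is a neighborhood of $0$.
\end{proof}

\end{document}
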